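# Leading logarithms of supergravity on $AdS_5\times S^5$ from iterated cuts, at all loops and finite radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the leading logarithm, at any order in $1/N$, of the four-point function of dimension-two half-BPS operators in strongly coupled $\mathcal N=4$ Super Yang–Mills. Starting from the known tree-level double-trace data, we show that it is an explicit, invertible integral transform of the iterated $s$-channel cut of ten-dimensional flat-space ladder diagrams. The identity holds for arbitrary cross ratios, with no flat space limit taken. Its limits prove at every loop order two conjectures of Bissi, Fardelli and Georgoudis, one on the bulk point singularity and one on maximal cuts in Mellin space. We also obtain the exact Mellin residues, give the cuts in closed form at every transcendental weight, and sum them over the loop order.

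## 1 Introduction and summary

At large 't Hooft coupling, the $1/N$ expansion of $\mathcal N=4$ Super Yang–Mills is the loop expansion of type IIB supergravity on $AdS_5\times S^5$. The four-point function of the dimension-two operator $\mathcal O_2$ has been bootstrapped through two loops [9, 10]. One part of it is accessible at every order: the coefficient $\mathcal H_\kappa$ of $c^{-\kappa}\log^\kappa U$, where $c=(N^2-1)/4$ and $\kappa-1$ counts loops. This leading logarithm depends only on the tree-level solution of the double-trace mixing problem [3, 4]. Caron-Huot and Trinh [5] recognised ten-dimensional partial waves in those data, and expressed $\mathcal H_\kappa$ through differential operators acting on an infinite sum $h^{(\kappa)}(z)$.

Bissi, Fardelli and Georgoudis [1, 2] made two conjectures about its meaning, extending the one-loop results of [6, 7].

1. The bulk point singularity of $\mathcal H_\kappa$ is the iterated $s$-channel cut of the flat-space ladder with $\kappa$ rungs. They checked this through six loops, and through twenty loops for the terms of highest weight.
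2. The residues $c^{(\kappa)}_{mn}$ of the associated Mellin amplitude tend to the maximal cut of the same ladder. They checked this at one and two loops. For two loops see also [8].

They also expected the interpretation to survive at finite radius, and asked whether the cuts can be resummed. Drummond and Paul [10] later related the polylogarithms in $h^{(\kappa)}$ to zigzag integrals. The coefficients of these polylogarithms are given in [1, 4, 10] for general $\kappa$ only at the two highest weights. An all-loop relation between leading logarithms and cuts has been found for bubble diagrams in $\phi^4$ theory [11, 12], where the tree-level data are supported at spin zero. We know of no proof of either conjecture for supergravity, where all spins contribute and operators mix.

In this paper we derive an exact identity that has both conjectures as limits. Let $A_\kappa(\eta)$, with $\eta=-t/s$, be the iterated cut of the ladder with $\kappa$ rungs, normalised as in (3.2). Let $B_\kappa(\eta)=A_\kappa(\eta)+A_\kappa(1-\eta)$ include its $t\leftrightarrow u$ image, and define

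$$
\mathcal T_p[f]=\Gamma(p)\Gamma(p-1)\,(z\bar z)^{p-2}\int_0^1 d\eta\,\frac{[\eta(1-\eta)]^{p-1}f(\eta)}{[(1-\eta z)(1-\eta\bar z)]^{p}} .\tag{1.1}
$$

Our main result is that, for all $\kappa\ge1$ and all $z,\bar z\in\mathbb C\setminus[1,\infty)$,

$$
\boxed{\ \mathcal H_\kappa(z,\bar z)=\frac{(-1)^\kappa}{2^\kappa\kappa!}\sum_{r=0}^{4\kappa-4}\mathcal T_{4\kappa-r}\big[\mathsf D_{\kappa,r}B_\kappa\big].\ }\tag{1.2}
$$

Here $\mathsf D_{\kappa,0}=1$, and $\mathsf D_{\kappa,r}$ is a differential operator in $\eta$ of order at most $r$, generated by the three-term rule (2.18). The term $r=0$ carries the flat space limit. The other terms are curvature corrections: there are finitely many, and the flat-space cut fixes all of them. We obtain the following further results.

- The bulk point singularity is $B_\kappa$ times an explicit factor, Eq. (2.20). This proves the first conjecture and inverts (1.2).
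- The residues $c^{(\kappa)}_{mn}$ are given for all $\kappa,m,n$ by the finite sum (4.6). Its asymptotic form (4.7) proves the second conjecture.
- One residue formula, Eq. (A.5), gives the polynomial coefficients in the cut and in $h^{(\kappa)}$ at every weight.
- The cuts sum over all loops to three hypergeometric functions, Eq. (3.5), with an algebraic Regge trajectory.

The only CFT input is the tree-level data (2.2)–(2.3). We take these from [3], as does [1], and do not rederive them.

**Open questions**

- **Subleading logarithms.** These involve higher-trace operators and are not determined here.
- **Bulk derivation.** Eq. (1.2) is derived from the OPE. It would be useful to obtain it by cutting Witten diagrams.
- **Other external states.** According to [5], the leading logarithms of all Kaluza–Klein correlators are built from the same $h^{(\kappa)}$, so Appendix A applies to them. The analogue of (2.18) with R-symmetry dependence remains to be worked out.

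Section 2 derives (1.2) with $A_\kappa$ defined by its moments. Section 3 identifies this function with the cut and resums it. Section 4 treats Mellin space. Appendix A gives the polylogarithmic form, and Appendix B compares with known low orders.

## 2 Four-point function

### 2.1 The $\langle\mathcal O_2\mathcal O_2\mathcal O_2\mathcal O_2\rangle$ correlator

We normalise the reduced correlator as in [1], with $U=z\bar z$ and $V=(1-z)(1-\bar z)$. Set $k_h(z)=z^h\,{}_2F_1(h,h;2h;z)$ and $r_h=\Gamma(h)^2/\Gamma(2h-1)$. The long superblock of twist $2n+4$ and spin $\ell$ is

$$
G_{n,\ell}=\frac{k_{n+\ell+4}(z)\,k_{n+3}(\bar z)-(z\leftrightarrow\bar z)}{U(z-\bar z)} .
$$

The leading logarithm is

$$
\mathcal H_\kappa=\frac1{2^\kappa\kappa!}\sum_{n\ge0}\sum_{\ell\ \rm even}a^{(0)}_{n,\ell}\,\langle\gamma^\kappa\rangle_{n,\ell}\,G_{n,\ell},\qquad
\langle\gamma^\kappa\rangle_{n,\ell}=\sum_{I=1}^{n+1}\omega_{n,\ell,I}\,\gamma_{n,\ell,I}^\kappa ,\tag{2.1}
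$$

where $I$ labels the degenerate double-trace operators. With $\gamma$ the coefficient of $1/c$ in the dimension, the data of [3] are

$$
\begin{gathered}
a^{(0)}_{n,\ell}=2(\ell+1)(\ell+2n+6)\,r_{n+3}\,r_{n+\ell+4},\\
\gamma_{n,\ell,I}=-\frac{\delta_{n,\ell}}{(\ell+2I-1)_6},\qquad \delta_{n,\ell}=(n+1)_4(n+\ell+2)_4,
\end{gathered}\tag{2.2}
$$

and

$$
\begin{aligned}
\omega_{n,\ell,I}={}&\frac{(2\ell+4I+3)(\ell+I+1)_{n+1-I}(n+\ell+6)_{I-1}}{4^{n+1}(\ell+I+\frac52)_{n+1}}\\
&\times\frac{n!\,(2I+2)!\,(2n-2I+6)!}{3\,(I-1)!\,(I+1)!\,(n+4)!\,(n+1-I)!\,(n+3-I)!}.
\end{aligned}\tag{2.3}
$$

In intermediate steps we use these expressions for odd $\ell$ as well.

With $\mathcal D_z=z^2\partial_z(1-z)\partial_z$, define

$$
\mathcal C_\alpha=\frac1{U(z-\bar z)}(\mathcal D_z-\alpha)(\mathcal D_{\bar z}-\alpha)\,U(z-\bar z).\tag{2.4}
$$

Since $\mathcal D_zk_h=h(h-1)k_h$, we have $\mathcal C_2\mathcal C_0\,G_{n,\ell}=\delta_{n,\ell}\,G_{n,\ell}$. The product $\mathcal C_2\mathcal C_0$ is the eighth-order operator $\Delta^{(8)}$ of [4–6], conjugated by $U^2$.

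### 2.2 Leading logarithmic singularities as an integral transform

Write $\sigma=\eta(1-\eta)$, and let a prime denote $\partial_\eta$. We use

$$
\begin{gathered}
P_\nu(\eta)={}_2F_1(-\nu,\nu+7;4;\eta),\qquad S_N(\eta)={}_2F_1(-N,N+5;3;\eta),\\
\mathcal L_p=-\sigma^{1-p}\partial_\eta\,\sigma^p\,\partial_\eta .
\end{gathered}\tag{2.5}
$$

They satisfy $\mathcal L_4P_\nu=\nu(\nu+7)P_\nu$ and $\mathcal L_3S_N=N(N+5)S_N$. For integer degree, $P_j$ and $S_N$ are the Gegenbauer polynomials in $1-2\eta$ of index $7/2$ and $5/2$, normalised to one at $\eta=0$.

**The mixing weights.** Dougall's linearisation formula [14, Eq. 18.18.22] states that, for $N\ge n$,

$$
S_nS_N=\sum_{k=0}^n\frac{(N+n-2k+\frac52)\,N!\,n!}{k!\,(N-k)!\,(n-k)!}\,
\frac{(\frac52)_k(\frac52)_{N-k}(\frac52)_{n-k}\,(5)_{N+n-k}}{(\frac52)_{N+n-k+1}\,(5)_N\,(5)_n}\,S_{N+n-2k}.
$$

Put $N=n+\ell+1$ and $k=n+1-I$. The coefficient becomes

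$$
\frac{(2\ell+4I+3)(\ell+I+1)_{n+1-I}(n+\ell+6)_{I-1}}{2\,(\ell+I+\frac52)_{n+1}}\cdot
\frac{n!\,(\frac52)_{n+1-I}(\frac52)_{I-1}}{(n+1-I)!\,(I-1)!\,(5)_n}.
$$

On substituting $(\frac52)_k=(2k+4)!/[12\cdot4^k(k+2)!]$ in the second factor, this is exactly (2.3). The mixing weights are therefore linearisation coefficients:

$$
S_n\,S_{n+\ell+1}=\sum_{I=1}^{n+1}\omega_{n,\ell,I}\,S_{\ell+2I-1}.\tag{2.6}
$$

Now introduce the Wronskian

$$
W_{n,\ell}=\frac{3\,(S_n'\,S_{n+\ell+1}-S_n\,S'_{n+\ell+1})}{(\ell+1)(\ell+2n+6)} .
$$

The differential equation for $S_N$ gives $(\sigma^3W_{n,\ell})'=3\sigma^2S_nS_{n+\ell+1}$. Combined with $S_N'=-\frac13N(N+5)P_{N-1}$, it also gives $(\sigma^3P_{N-1})'=3\sigma^2S_N$. Multiplying (2.6) by $3\sigma^2$ and integrating from $\eta=0$, we find

$$
W_{n,\ell}=\sum_{I=1}^{n+1}\omega_{n,\ell,I}\,P_{\ell+2I-2}.\tag{2.7}
$$

Let $A_\kappa$ be the function with moments

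$$
\int_0^1d\eta\,\sigma^3P_j\,A_\kappa=\frac{12}{[(j+1)_6]^\kappa},\qquad j=0,1,2,\dots\tag{2.8}
$$

It is constructed in Section 2.3. It is unique, because an integrable function on $[0,1]$ is fixed by its polynomial moments. As $P_j(1-\eta)=(-1)^jP_j(\eta)$, the moments of $B_\kappa$ are twice (2.8) for even $j$ and zero for odd $j$. Eqs. (2.2) and (2.7) then give

$$
\frac{(-\delta_{n,\ell})^\kappa}{24}\int_0^1d\eta\,\sigma^3\,W_{n,\ell}\,B_\kappa=
\begin{cases}\langle\gamma^\kappa\rangle_{n,\ell}&\ell\ \text{even},\\ 0&\ell\ \text{odd}.\end{cases}\tag{2.9}
$$

**The sum over blocks.** Set $w=1/z$ and $\bar w=1/\bar z$. Heine's formula [14, Eq. 14.28.2] can be written as

$$
\frac1{w-\eta}=\sum_{h\ge1}r_h\,\mathsf P_{h-1}(2\eta-1)\,k_h(z),
$$

where $\mathsf P_k$ are the Legendre polynomials. For $z\notin[1,\infty)$ it converges geometrically, uniformly for $\eta$ near $[0,1]$ and locally uniformly in $z$. This justifies the termwise operations below. Two $\eta$ derivatives give

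$$
F\equiv\frac1{(w-\eta)^3}=\frac14\sum_{N\ge0}(-1)^N(N+1)_4\,r_{N+3}\,S_N(\eta)\,k_{N+3}(z).
$$

Let $\bar F$ be the same function of $\bar z$. We compute $F'\bar F-F\bar F'$ once directly and once from the series, pairing the terms $(N,n)$ and $(n,N)$ with $N=n+\ell+1$:

$$
\frac{3(z-\bar z)U^3}{[(1-\eta z)(1-\eta\bar z)]^4}
=\frac{U(z-\bar z)}{96}\sum_{n,\ell\ge0}(-1)^\ell a^{(0)}_{n,\ell}\,\delta_{n,\ell}\,W_{n,\ell}(\eta)\,G_{n,\ell}.\tag{2.10}
$$

Divide by $U(z-\bar z)$, integrate against $\sigma^3B_\kappa$, and apply $(\mathcal C_2\mathcal C_0)^{\kappa-1}$. Comparing with (2.1) and (2.9), we obtain

$$
\mathcal H_\kappa=\frac{(-1)^\kappa}{2^\kappa\kappa!}\,(\mathcal C_2\mathcal C_0)^{\kappa-1}\,\mathcal T_4[B_\kappa].\tag{2.11}
$$

The functions $\mathcal T_4[P_j]$ play the role of the ten-dimensional conserved-current blocks of [5]. Related integral representations of such blocks appear in [13].

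### 2.3 The functions $A_\kappa$

Put $\Lambda=\nu(\nu+7)$ and $\Pi(\Lambda)=(\Lambda+6)(\Lambda+10)(\Lambda+12)=(\nu+1)_6$. The function

$$
\mathcal G_\Lambda(\eta)=\tfrac1{36}\,\Gamma(-\nu)\Gamma(\nu+7)\,P_\nu(1-\eta)\tag{2.12}
$$

is invariant under $\nu\to-7-\nu$. It is thus meromorphic in $\Lambda$, with poles only at $\Lambda=j(j+7)$, $j=0,1,\dots$. The hypergeometric connection formula [14, §15.8(ii)] gives, near $\eta=0$,

$$
\mathcal G_\Lambda=\frac1{3\eta^3}+\frac{\Lambda+12}{6\eta^2}+\frac{(\Lambda+12)(\Lambda+10)}{12\eta}-\frac{\Pi(\Lambda)}{36}P_\nu(\eta)\log\eta+\text{analytic}.\tag{2.13}
$$

Since $\mathcal L_4\mathcal G_\Lambda=\Lambda\mathcal G_\Lambda$, Green's identity yields

$$
\big(j(j+7)-\Lambda\big)\int_0^1d\eta\,\sigma^3P_j\,\mathcal G_\Lambda=\Big[\sigma^4(P_j\mathcal G_\Lambda'-P_j'\mathcal G_\Lambda)\Big]_0^1=1 .
$$

It follows that $A_\kappa$ has the Sommerfeld–Watson type representation

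$$
A_\kappa(\eta)=12\oint\frac{d\Lambda}{2\pi i}\,\frac{\mathcal G_\Lambda(\eta)}{\Pi(\Lambda)^\kappa},\tag{2.14}
$$

where the contour consists of small counterclockwise circles around $-6,-10,-12$. Indeed, the $j$-th moment of the integrand is rational in $\Lambda$. Pushing the contour to infinity leaves only the pole at $j(j+7)$, which gives (2.8).

For $\kappa\ge2$ the three pole terms of (2.13) drop out of (2.14), since they contribute rational functions that decay at least as $\Lambda^{-4}$. Hence

$$
A_\kappa=\rho_\kappa(\eta)\log\eta+\text{analytic},\qquad
\rho_\kappa(\eta)=-\frac13\oint\frac{d\Lambda}{2\pi i}\,\frac{P_\nu(\eta)}{\Pi(\Lambda)^{\kappa-1}} .\tag{2.15}
$$

We need three properties, valid for $\kappa\ge2$.

**(a)** $A_\kappa$ is analytic off $(-\infty,0]$, and $\rho_\kappa$ is analytic off $[1,\infty)$. By (2.15), the jump of $A_\kappa$ across its cut is $2\pi i\rho_\kappa$.

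**(b)** Both functions, and their images under powers of $\eta\partial_\eta$, are $O(|\eta|^{-3/4})$ at infinity. This holds because the exponents at infinity are $\nu$ and $-7-\nu$, whose real parts are below $-3/4$ on small enough circles.

**(c)** $\rho_\kappa=O(\eta^{3\kappa-4})$ at the origin. The coefficient of $\eta^i$ in $P_\nu$ is a polynomial of degree $i$ in $\Lambda$, so its contour integral vanishes for $i<3\kappa-4$.

### 2.4 A terminating expansion around flat space

We next move the operators in (2.11) onto $B_\kappa$. Let $\mu_k=k(k-1)$ and $e_k=(w-\eta)^{-k}$, and write $f\wedge g=f(w)g(\bar w)-g(w)f(\bar w)$. Then

$$
U(z-\bar z)\,\mathcal T_p[f]=\Gamma(p)\Gamma(p-1)\int_0^1d\eta\,\sigma^{p-1}f\,K_p,\qquad K_p=e_p\wedge e_{p-1}.
$$

In the variable $w$ we have $\mathcal D_z=\partial_w\,w(w-1)\,\partial_w$, so

$$
(\mathcal D_z-\alpha)\,e_k=(\mu_k-\alpha)\,e_k-k^2\sigma'\,e_{k+1}-\mu_{k+1}\,\sigma\,e_{k+2}.\tag{2.16}
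$$

Also $K_p'=p\,e_{p+1}\wedge e_{p-1}$ and $K_p''=\mu_{p+1}\,e_{p+2}\wedge e_{p-1}+\mu_pK_{p+1}$. The wedge product of (2.16) at $k=p$ and $k=p-1$ is therefore

$$
\begin{aligned}
(\mathcal D_z-\alpha)(\mathcal D_{\bar z}-\alpha)K_p={}&(\mu_{p-1}-\alpha)(\mathcal L_p+\mu_p-\alpha)K_p+\mu_p\mu_{p+1}\,\sigma^2K_{p+2}\\
&+\mu_p\Big[(\mu_{p-1}+\mu_p-2\alpha)\,\sigma K_{p+1}+(p-1)\,\sigma^{1-p}\sigma'\,(\sigma^pK_{p+1})'\Big].
\end{aligned}\tag{2.17}
$$

Integrate this by parts against $\sigma^{p-1}f$. For $p\ge4$ there are no boundary terms, provided that near each endpoint $f$ is an analytic function plus an analytic function times a logarithm. Using $\sigma''=-2$ and $\mu_p-\mu_{p-1}=2(p-1)$, we get

$$
\begin{aligned}
\mathcal C_\alpha\mathcal T_p[f]={}&\mathcal T_{p+2}[f]+\mathcal T_{p+1}\big[2(\mu_p-\alpha)f-(p-1)\sigma'f'\big]\\
&+(\mu_{p-1}-\alpha)\,\mathcal T_p\big[(\mathcal L_p+\mu_p-\alpha)f\big].
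\end{aligned}\tag{2.18}
$$

Apply (2.18) a total of $2\kappa-2$ times, starting at $p=4$ and alternating $\alpha=0,2$. Define $\mathsf D_{\kappa,r}f$ as the resulting argument of $\mathcal T_{4\kappa-r}$. The first two operators are

$$
\mathsf D_{\kappa,0}=1,\qquad \mathsf D_{\kappa,1}=4\kappa(\kappa-1)\Big[\tfrac23(8\kappa-1)-\sigma'\partial_\eta\Big].\tag{2.19}
$$

It remains to check the endpoint condition at each step. The operators $\sigma'\partial_\eta$ and $\mathcal L_p$ commute with $\eta\to1-\eta$ and preserve (a) and (b). Each lowers the order of vanishing of the coefficient of $\log\eta$ by at most one, and creates no pole while that order is positive. By (c) the order starts at $3\kappa-4$, which is at least $2\kappa-2$ for $\kappa\ge2$. Every step is therefore allowed. For $\kappa=1$ no step is needed. This proves (1.2), with $A_\kappa$ given by (2.14).

### 2.5 Flat space limit at all loops

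On the principal sheet, (1.1) is regular at $z=\bar z$. The bulk point singularity appears after $z$ is continued around $1$. This is the continuation around $0$ used in [1, 6], where $z\to1-z$ is applied first. The singularity thus lies in $\operatorname{Disc}f=f(z+i0)-f(z-i0)$, taken at $z>1$. The discontinuity of (1.1) is a residue at $\eta=w$:

$$
\operatorname{Disc}\mathcal T_p[f]=2\pi i\,(-1)^{p-1}\frac{\Gamma(p-1)}{U^2}\,\partial_\eta^{\,p-1}\!\left[\frac{\sigma^{p-1}f}{(\bar w-\eta)^p}\right]_{\eta=w}.
$$

This is rational in $\bar z$, with a pole of order $2p-1$ at $\bar z=z$. The leading pole of (1.2) comes from $r=0$, with all derivatives acting on the denominator:

$$
\lim_{\bar z\to z}(z-\bar z)^{8\kappa-1}\operatorname{Disc}\mathcal H_\kappa
=\frac{4\pi i\,(-1)^{\kappa+1}\,\Gamma(8\kappa-2)}{2^\kappa\kappa!}\,z^{8\kappa-4}(z-1)^{4\kappa-1}\,B_\kappa(1/z).\tag{2.20}
$$

After $z\to1-z$, the left side is the function $g^{(\kappa)}$ of [1], up to the kinematic prefactor in its definition. Eq. (2.20) also recovers $B_\kappa$ from $\mathcal H_\kappa$.

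The limit can equally be taken on the OPE data. Put $\eta=\sin^2(\theta/2)$. At fixed $0<\theta<\pi$, Darboux's formula [15, Thm. 8.21.8] gives

$$
S_N=\sqrt{128/\pi}\;(N\sin\theta)^{-5/2}\Big[\cos\big((N+\tfrac52)\theta-\tfrac{5\pi}4\big)+O(1/N)\Big].
$$

The same formula for $P_{N-1}$ shows that the leading term may be differentiated. At fixed $\ell$ we therefore have

$$
n^5\,\sigma^3W_{n,\ell}\,\frac{d\eta}{d\theta}\ \longrightarrow\ \frac{3\sin\theta\,\sin((\ell+1)\theta)}{\pi(\ell+1)} .
$$

Both $|S_N|$ and $|\partial_\theta S_N|/N$ are bounded by a constant times $(N\sin\theta)^{-5/2}$ [15, Thm. 7.32.2], so the left side is uniformly bounded. For $\kappa\ge2$ the function $B_\kappa$ is bounded too. Dominated convergence in (2.9) gives, for even $\ell$,

$$
\lim_{n\to\infty}\frac{\langle\gamma^\kappa\rangle_{n,\ell}}{n^{8\kappa-5}}=\frac{(-1)^\kappa}{8\pi(\ell+1)}\int_0^\pi d\theta\,\sin\theta\,\sin((\ell+1)\theta)\,B_\kappa .\tag{2.21}
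$$

## 3 Four-graviton scattering amplitude

### 3.1 Iterated cuts at any loop order

Consider the massless scalar ladder with $\kappa$ rungs in ten dimensions, at $s>0$. Use the loop measure $d^{10}k/(2\pi)^{10}$, replace each cut propagator by $2\pi\delta^{(+)}(k^2)$, and assign $1/(-q^2)$ to each rung.

In the centre of mass frame, each two-particle cut leaves an integral over a direction $\hat n\in S^8$. The measure is $\Phi\,d\Omega$, where $\int d\Omega=1$ and

$$
\Phi=\frac{\operatorname{vol}(S^8)}{8(2\pi)^8}\Big(\frac s4\Big)^3=\frac{s^3}{1680\,(4\pi)^4}.
$$

A rung between the directions $\hat n_i$ and $\hat n_{i+1}$ equals $1/(s\,\eta_{i,i+1})$, with $\eta_{i,i+1}=(1-\hat n_i\cdot\hat n_{i+1})/2$. With $\hat n_0$ and $\hat n_\kappa$ the external directions, the iterated cut is

$$
\mathcal R_{\kappa-1}(s,t)=\frac{\Phi^{\kappa-1}}{s^\kappa}\int\prod_{i=1}^{\kappa-1}d\Omega_i\ \prod_{i=0}^{\kappa-1}\frac1{\eta_{i,i+1}} .\tag{3.1}
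$$

Since $1/\eta$ is square integrable on $S^8$, this convolution is finite and continuous for $\kappa\ge2$.

By the Funk–Hecke theorem, convolution with $f(\eta)$ multiplies spherical harmonics of degree $j$ by $140\int_0^1d\eta\,\sigma^3P_jf$. Rodrigues' formula $\sigma^3P_j=\partial_\eta^j\sigma^{j+3}/(4)_j$ gives

$$
\int_0^1d\eta\,\frac{\sigma^3P_j}\eta=\frac{j!}{(4)_j}\int_0^1d\eta\,\eta^2(1-\eta)^{j+3}=\frac{12}{(j+1)_6}.
$$

This is the tree-level partial wave whose agreement with the denominator in (2.2) was noticed in [5]. It shows that $A_1=1/\eta$.

The convolution in (3.1) thus has eigenvalues $[1680/(j+1)_6]^\kappa$. By (2.8), these are the eigenvalues of $1680^{\kappa-1}A_\kappa$. Therefore

$$
\mathcal R_{\kappa-1}(s,t)=\frac1s\left(\frac{s^2}{(4\pi)^4}\right)^{\kappa-1}A_\kappa(-t/s).\tag{3.2}
$$

This identifies the function of Section 2 with the cut and completes the proof of the main result. Together with (2.20), it proves the first conjecture at every loop order. The ladder enters together with its $t\leftrightarrow u$ image, as Bose symmetry requires.

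### 3.2 Normalisation

The identification extends to the couplings. For the polarisations used in [1, 6], the tree amplitude is $8\pi G_N\,s^4/(stu)=8\pi G_N\,sB_1$, with $8\pi G_N=\pi^5L^8/c$ and $L$ the AdS radius. The state sum across a two-particle cut reproduces the tree-level prefactor [16]. Gluing $\kappa$ trees, with a symmetry factor $1/2$ per cut, gives

$$
\mathcal A^{\rm cut}_\kappa=8\pi G_N\,s\,g^{\kappa-1}B_\kappa,\qquad g=\frac{8\pi G_N\,s^4}{(4\pi)^4}=\frac\pi c\Big(\frac{L\sqrt s}2\Big)^8 .\tag{3.3}
$$

At $L\sqrt s=2n\to\infty$, Eq. (2.21) becomes

$$
\frac1{\kappa!}\Big\langle\Big(\frac{-i\pi\gamma}c\Big)^\kappa\Big\rangle_{n,\ell}\sim
\frac i{\ell+1}\int_0^\pi d\theta\,\sin\theta\,\sin((\ell+1)\theta)\,\frac{\sqrt s}{64\pi^5L^5}\,\frac{i^{\kappa-1}}{\kappa!}\mathcal A^{\rm cut}_\kappa .\tag{3.4}
$$

The right side is the five-dimensional partial wave, as normalised in [1, 6], of the amplitude $i^{\kappa-1}\mathcal A_\kappa^{\rm cut}/\kappa!$.

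### 3.3 Resummation

For small $g$ we may sum the geometric series under the integral (2.14). Taking residues gives

$$
\sum_{\kappa\ge1}g^{\kappa-1}A_\kappa(\eta)=\sum_{i=1}^3\frac{\Gamma(-\nu_i)\Gamma(\nu_i+7)}{3\,\Pi'(\Lambda_i)}\;{}_2F_1(-\nu_i,\nu_i+7;4;1-\eta),\tag{3.5}
$$

where $\Lambda_i=\nu_i(\nu_i+7)$ are the roots of the cubic $\Pi(\Lambda)=g$, and $\Pi'=d\Pi/d\Lambda$.

The right side is the divided difference of $12\,\mathcal G_\Lambda$ at the three roots, so it stays regular when roots collide. It continues the sum to a meromorphic function of $g$, with poles only at $g=(j+1)_6$. The pole at $j=0$ is present for every $\eta$, because $P_0=1$. The radius of convergence is therefore exactly $720$.

For $0<g<720$ the equation $(\nu+1)_6=g$ has one root $\nu(g)$ in $(-1,0)$. Every other root has smaller real part, since otherwise each of the six factors would have larger modulus. At large $\eta=-t/s$ the sum thus behaves as $\eta^{\nu(g)}$, with

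$$
(\nu+1)_6=g,\qquad \nu(g)=-1+\frac g{120}-\frac{137}{60}\Big(\frac g{120}\Big)^2+\dots\tag{3.6}
$$

This realises the Regge behaviour anticipated in [1]. It is a property of the sum of cuts, and we make no claim about the full amplitude.

## 4 Mellin space

### 4.1 Exact residues

The Mellin amplitude is defined by

$$
\mathcal H=\int\frac{ds\,dt}{(4\pi i)^2}\,U^{s/2}V^{t/2-2}\,\widetilde{\mathcal M}(s,t)\,\Gamma(2-\tfrac s2)^2\,\Gamma(x)^2\,\Gamma(y)^2,
$$

with $x=2-t/2$, $y=2-u/2$ and $s+t+u=4$. The leading logarithm comes from the most singular terms $M^{(\kappa)}_m(t)/(s-2m)^{\kappa-1}$ at $s=2m$, $m\ge2$, where $x+y=m+2$:

$$
\mathcal H_\kappa=-\sum_{m\ge2}\frac{U^m}{2^{\kappa-1}\kappa!\,(m-2)!^2}\int\frac{dx}{2\pi i}\,V^{-x}\,\Gamma(x)^2\Gamma(y)^2M^{(\kappa)}_m .\tag{4.1}
$$

To bring (1.2) into this form, write

$$
(1-\eta z)(1-\eta\bar z)=\sigma\Big(\frac1\eta+\frac V{1-\eta}-U\Big),
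$$

expand in $U$, and use $\Gamma(m+2)(X+Y)^{-m-2}=\int\frac{dx}{2\pi i}\Gamma(x)\Gamma(y)X^{-x}Y^{-y}$. For $f$ symmetric under $\eta\to1-\eta$ this gives

$$
\mathcal T_p[f]=\sum_{m\ge p-2}\frac{(p-2)!\;U^m}{(m+1)!\,(m+2-p)!}\int\frac{dx}{2\pi i}\,V^{-x}\,\Gamma(x)^2\Gamma(y)^2\,\mathbb E[f],
$$

where $\mathbb E$ is the Beta average

$$
\mathbb E[f]=\frac{\Gamma(m+2)}{\Gamma(x)\Gamma(y)}\int_0^1d\eta\,\eta^{x-1}(1-\eta)^{y-1}f(\eta).\tag{4.2}
$$

Comparing with (4.1), we find

$$
M^{(\kappa)}_m=\frac{(-1)^{\kappa+1}}2\sum_{r=0}^{4\kappa-4}N_{m,r}\,\mathbb E[\mathsf D_{\kappa,r}B_\kappa],\qquad
N_{m,r}=\frac{(m-2)!^2\,(4\kappa-2-r)!}{(m+1)!\,(m+2-4\kappa+r)!}.\tag{4.3}
$$

Here $N_{m,r}=0$ when $m+2-4\kappa+r<0$.

We now expand (4.3) in poles. Take $\kappa\ge2$, $f=\mathsf D_{\kappa,r}A_\kappa$ and $\rho=\mathsf D_{\kappa,r}\rho_\kappa$. By Section 2.4 these obey (a) and (b), and $f$ is at most logarithmic at the origin. Cauchy's theorem gives

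$$
f(\eta)=-\int_0^\infty dv\,\frac{\rho(-v)}{\eta+v}.
$$

The two Euler integrals for ${}_2F_1(1,x;m+2;-1/v)$ show that

$$
\mathbb E\Big[\frac1{\eta+v}\Big]=\frac{m+1}v\int_0^1d\tau\,(1-\tau)^m\Big(1+\frac\tau v\Big)^{-x}.
$$

Combining the two formulas and substituting $v=\tau\zeta/(1-\zeta)$, we obtain, for $0<\operatorname{Re}x<m+2$,

$$
\mathbb E[f]=-\int_0^1d\zeta\,\zeta^{x-1}\psi(\zeta),\qquad
\psi(\zeta)=\frac{m+1}{1-\zeta}\int_0^1d\tau\,(1-\tau)^m\rho\Big(\frac{\tau\zeta}{\zeta-1}\Big).\tag{4.4}
$$

For $|\zeta|<1$ the argument of $\rho$ has real part below $1/2$. Hence $\psi$ is analytic in the unit disc, and (b) bounds it by a constant times $|1-\zeta|^{-1/4}$. Its Taylor coefficients $\psi_k$ are then square summable by Parseval's identity. It follows that $\mathbb E[f]=-\sum_k\psi_k/(x+k)$, with absolute convergence.

Write $[\eta^i]$ for the coefficient of $\eta^i$. Expanding (4.4) gives

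$$
\psi_{n-2}=\langle\rho\rangle_{mn}\equiv\sum_{i=0}^{n-2}\frac{(2-n)_i}{(m+2)_i}\,[\eta^i]\rho .\tag{4.5}
$$

The crossed ladder contributes the same expression with $x\leftrightarrow y$. Since $x+n-2=-(t-2n)/2$, we conclude that for every $\kappa\ge2$

$$
\begin{gathered}
M^{(\kappa)}_m=\sum_{n\ge2}c^{(\kappa)}_{mn}\Big(\frac1{t-2n}+\frac1{u-2n}\Big),\\
c^{(\kappa)}_{mn}=(-1)^{\kappa+1}\sum_{r=0}^{4\kappa-4}N_{m,r}\,\big\langle\mathsf D_{\kappa,r}\,\rho_\kappa\big\rangle_{mn}.
\end{gathered}\tag{4.6}
$$

The first line establishes the pole structure assumed in [1] for the leading singularity in $s$: the poles in $t$ and $u$ are simple, and there is no regular remainder. The second line gives all the residues at finite $m$ and $n$.

### 4.2 Flat space limit and maximal cuts

Checking on monomials, we can rewrite (4.5) as

$$
\langle\rho\rangle_{mn}=\frac{[\eta^{n-2}]\,(1-\eta)^{m+n-1}\rho(\eta)}{[\eta^{n-2}]\,(1-\eta)^{m+n-1}} .
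$$

By (a), $\rho$ has a power series in $\zeta=\eta/(\eta-1)$ that converges for $|\zeta|<1$. On powers of $\zeta$ the last formula gives

$$
\langle\zeta^i\rangle_{mn}=\prod_{k=0}^{i-1}\chi_k,\qquad
\chi_k=\begin{cases}\dfrac{n-2-k}{m+n-1-k}&k\le n-2,\\[2mm] 0&k>n-2.\end{cases}
$$

Let $\zeta_*=n/(m+n)$, which corresponds to $\eta=-n/m$. We have $0\le\chi_k\le\zeta_*$ and $\zeta_*-\chi_k\le(k+2)/(m+n)$. Therefore

$$
\big|\langle\zeta^i\rangle_{mn}-\zeta_*^i\big|\le\frac{i(i+3)}{2(m+n)}\,\zeta_*^{i-1}.
$$

Summing over $i$ shows that $\langle\rho\rangle_{mn}=\rho(-n/m)+O(1/m)$, uniformly for bounded $n/m$. Moreover $N_{m,r}=(4\kappa-2-r)!\,m^{4\kappa-7-r}\,[1+O(1/m)]$. Eq. (4.6) then gives

$$
c^{(\kappa)}_{mn}=(-1)^{\kappa+1}(4\kappa-2)!\;m^{4\kappa-7}\Big[\rho_\kappa\Big(-\frac nm\Big)+O\Big(\frac1m\Big)\Big].\tag{4.7}
$$

It remains to identify $\rho_\kappa$. By (a) and (3.2), it is the $t$-channel discontinuity of the iterated $s$-channel cut. In [1] the maximal cut $\mathrm{MC}_\kappa$ is computed from the loop-by-loop Baikov representation. Up to constants and powers of $s$, the result is

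$$
\mathrm{MC}_2\propto\frac{t^2}{(s+t)^3},\qquad
\mathrm{MC}_{\kappa+1}(s,t)\propto\frac1{t^3(s+t)^3}\int_0^{t/s}dZ\,(t-sZ)^5\,\mathrm{MC}_\kappa(s,sZ).\tag{4.8}
$$

To compare, we use the identity $\partial_\eta^6(\sigma^3P_\nu)=-\Pi(\Lambda)P_\nu$. For $\nu=j$ a non-negative integer, Rodrigues' formula makes the left side proportional to the third derivative of $\mathsf P_{j+3}(1-2\eta)$, hence to $P_j$. The highest power of $\eta$ fixes the constant. The identity extends to all $\nu$ because each Taylor coefficient is polynomial in $\nu$.

Inserting it in (2.15) gives $\partial_\eta^6(\sigma^3\rho_{\kappa+1})=-\rho_\kappa$. Property (c) sets the six integration constants to zero, and the three residues in (2.15) give the initial case:

$$
\rho_2=-\frac{\eta^2}{120(1-\eta)^3},\qquad
\rho_{\kappa+1}(\eta)=-\frac1{120\,\sigma^3}\int_0^\eta d\xi\,(\eta-\xi)^5\rho_\kappa(\xi).\tag{4.9}
$$

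This is (4.8) with $\eta=-t/s$ and $\xi=-Z$. Thus $\rho_\kappa$ is the maximal cut, and (4.7) at $m=s/2$, $n=t/2$ proves the second conjecture. By (4.6), the maximal cut also determines every correction to that limit.

## Appendix A Polynomial structure

Define polylogarithms of weight $k$ by

$$
Z_0=1,\qquad Z_{k+1}(\eta)=\int_\eta^1\frac{d\xi}\xi\,Z_k(1-\xi).\tag{A.1}
$$

Alternating iterated integrals of this kind are known to have hypergeometric generating functions, see e.g. [17]. Here we take

$$
\begin{aligned}
E&=\frac{\pi\epsilon}{\sin\pi\epsilon}\,{}_2F_1(\epsilon,-\epsilon;1;1-\eta),\\
O&=\frac{\pi\epsilon^2(1-\eta)}{\sin\pi\epsilon}\,{}_2F_1(1+\epsilon,1-\epsilon;2;1-\eta).
\end{aligned}
$$

They obey $(1-\eta)E'=\epsilon O$ and $\eta O'=-\epsilon E$, with $E(0)=1$ and $O(1)=0$. Solving order by order in $\epsilon$ gives

$$
E=\sum_{k\ \rm even}\epsilon^kZ_k(1-\eta),\qquad O=\sum_{k\ \rm odd}\epsilon^kZ_k(\eta).
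$$

We claim that, for $a=-1,0,1,2$,

$$
\frac{\pi\epsilon}{\sin\pi\epsilon}\,\sigma^3P_{a-3+\epsilon}(1-\eta)=\beta_a(\epsilon,\eta)\,O+(-1)^a\beta_a(\epsilon,1-\eta)\,E,\tag{A.2}
$$

where the polynomials $\beta_a$ are

$$
\begin{gathered}
\beta_0=\frac{6\eta\,[(1-\epsilon)(2-\epsilon)\eta^2+\epsilon(5-\epsilon)\eta-2\epsilon]}{(1-\epsilon)(2-\epsilon)(1+\epsilon)_3},\qquad \beta_{-1}(\epsilon,\eta)=-\beta_0(-\epsilon,\eta),\\
(a+4+\epsilon)\,\beta_{a+1}=(2a+1+2\epsilon)(2\eta-1)\,\beta_a+(3-a-\epsilon)\,\beta_{a-1}.
\end{gathered}\tag{A.3}
$$

For $a=0$, comparison of series shows that $Y=E-O$ equals $\frac{\pi\epsilon}{\sin\pi\epsilon}\,{}_2F_1(-\epsilon,1+\epsilon;1;1-\eta)$. The left side of (A.2) is then $6\sigma^3Y'''/(\epsilon-2)_6$. Legendre's equation gives

$$
\sigma^3Y'''=\big[2-(\epsilon^2+\epsilon+6)\sigma\big]\,\sigma Y'+2\epsilon(1+\epsilon)\,\sigma\sigma'\,Y .
$$

Substituting $\sigma Y'=\epsilon[\eta O+(1-\eta)E]$ yields $\beta_0$. The case $a=-1$ follows from $P_{\epsilon-4}=P_{-\epsilon-3}$. The remaining cases follow from the contiguous relation $(2\nu+7)(1-2\eta)P_\nu=(\nu+7)P_{\nu+1}+\nu P_{\nu-1}$.

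On the three circles in (2.14) put $\nu=a-3+\epsilon$ with $a=0,1,2$. There

$$
d\Lambda=(2a+1+2\epsilon)\,d\epsilon,\qquad \Gamma(-\nu)\Gamma(\nu+7)=\frac{(-1)^a\pi\,\Pi(\Lambda)}{\sin\pi\epsilon}.
$$

Inserting (A.2), we obtain

$$
\sigma^3A_\kappa=\sum_{k\ \rm odd}p_{\kappa,k}(\eta)\,Z_k(\eta)+\sum_{k\ \rm even}p_{\kappa,k}(1-\eta)\,Z_k(1-\eta),\tag{A.4}
$$

with

$$
p_{\kappa,k}(\eta)=\frac13\sum_{a=0}^2(-1)^{ak}\operatorname*{Res}_{\epsilon=0}\ \frac{\epsilon^{k-1}(2a+1+2\epsilon)\,\beta_a(\epsilon,\eta)}{[(a-2+\epsilon)_6]^{\kappa-1}} .\tag{A.5}
$$

These are polynomials of degree at most five with rational coefficients. They vanish for $k\ge\kappa$.

The same polynomials evaluate the sum of [5], which in the normalisation of [1] reads

$$
h^{(\kappa)}(z)=\frac{(-1)^\kappa}{2^\kappa\kappa!}\sum_{j\ \rm even}\frac{960\,j!\,(j+3)!}{(2j+6)!\,[(j+1)_6]^{\kappa-1}}\,z^{j+1}\,{}_2F_1(j+1,j+4;2j+8;z).
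$$

Rodrigues' formula gives

$$
\begin{aligned}
\int_0^1d\eta\,\sigma^3P_j^2&=\frac{36}{(2j+7)(j+1)_6},\\
\int_0^1d\eta\,\frac{\sigma^3P_j}{w-\eta}&=\frac{6(-1)^jj!\,(j+3)!}{(2j+7)!}\,z^{j+1}\,{}_2F_1(j+1,j+4;2j+8;z).
\end{aligned}
$$

Parseval's identity and (2.8) then show that $h^{(\kappa)}$ is a dispersion integral of the cut:

$$
h^{(\kappa)}(z)=\frac{240\,(-1)^\kappa}{2^\kappa\kappa!}\int_0^1d\eta\,\frac{\sigma^3B_\kappa}{w-\eta}.\tag{A.6}
$$

Let $J_{k+1}(z)=\int_0^1d\eta\,Z_k(\eta)/(w-\eta)$ and $\hat z=z/(z-1)$. Then $J_1=-\log(1-z)$, and an integration by parts gives $z\partial_zJ_{k+1}(z)=-J_k(\hat z)$. These are the harmonic polylogarithms $J_k$ of [10], equivalently the integrals $I_k$ and $K_k$ of [1].

Moving a polynomial in $\eta$ out of the integral (A.6) changes the result by a polynomial in $1/z$. Since $h^{(\kappa)}(0)=0$, it follows that

$$
h^{(\kappa)}(z)=\frac{240\,(-1)^\kappa}{2^\kappa\kappa!}\sum_{k=0}^{\kappa-1}\Big[p_{\kappa,k}(1/z)\,J_{k+1}(z)-p_{\kappa,k}(1/\hat z)\,J_{k+1}(\hat z)\Big]_+ ,\tag{A.7}
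$$

where $[\ ]_+$ subtracts the non-positive powers of $z$ in the Laurent expansion at $z=0$. This proves the form of $h^{(\kappa)}$ observed in [1, 10] and determines all of its coefficients.

## Appendix B Low-order examples

**Tree level.** For $\kappa=1$ we have $B_1=1/\sigma$, and (4.3) gives $M_m^{(1)}=1/[(m-1)(x-1)(y-1)]$. This is the known amplitude $8/[(s-2)(t-2)(u-2)]$ at $s=2m$.

**One loop.** The rule (2.18) gives

$$
\begin{aligned}
\mathsf D_{2,4}&=24(\mathcal L_4+10)(\mathcal L_4+12),\\
\mathsf D_{2,3}&=6(20-3\sigma'\partial_\eta)(\mathcal L_4+12)+10(\mathcal L_5+18)(24-3\sigma'\partial_\eta).
\end{aligned}
$$

Hence $\mathsf D_{2,4}\rho_2=-8-12\eta+\dots$ and $\mathsf D_{2,3}\rho_2=-4+\dots$. Eq. (4.6) yields $c^{(2)}_{22}=8/3$ and $c^{(2)}_{23}=c^{(2)}_{32}=5/3$. The last equality is required by crossing symmetry, which the derivation did not use. The limit (4.7) is $6m^2n^2/(m+n)^3=3s^2t^2/(s+t)^3$, as in [1].

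**Two loops.** Eq. (4.9) gives $\rho_3=\eta^5\,{}_2F_1(6,6;9;\eta)/(60\cdot8!)$, so

$$
c^{(3)}_{mn}\sim-\frac{3t^5}{64}\,{}_2F_1(6,6;9;-t/s).
$$

The result in [1] is the same function with prefactor $-3/256$. The factor of four is a convention: the $\log^3U\log^2V$ term is written there with a coefficient $1/24$, where the measure of Section 4.1 gives $1/96$.

**Highest weights.** For $k=\kappa-1$ only $\beta_a(0,\eta)$ enters (A.5), and

$$
p_{\kappa,\kappa-1}=\frac{\eta^3\big[10^\kappa-6\cdot5^\kappa+50+3(5^\kappa-25)\eta+30\eta^2\big]}{30\cdot120^{\kappa-1}} .
$$

Through (A.7), this is the polynomial $p_\kappa$ inferred from examples in [1]. One further order in $\epsilon$ gives

$$
p_{3,1}=-\frac{1260\eta-3870\eta^2+4170\eta^3-1785\eta^4+227\eta^5}{864000},
$$

which reproduces the polynomial $q_3$ of [1].

## References

[1] A. Bissi, G. Fardelli, A. Georgoudis, *All loop structures in supergravity amplitudes on $AdS_5\times S^5$ from CFT*, arXiv:2010.12557.

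[2] A. Bissi, G. Fardelli, A. Georgoudis, *Towards all loop supergravity amplitudes on $AdS_5\times S^5$*, arXiv:2002.04604.

[3] F. Aprile, J. M. Drummond, P. Heslop, H. Paul, *Unmixing supergravity*, arXiv:1706.08456.

[4] F. Aprile, J. M. Drummond, P. Heslop, H. Paul, *The double-trace spectrum of $\mathcal N=4$ SYM at strong coupling*, arXiv:1802.06889.

[5] S. Caron-Huot, A.-K. Trinh, *All tree-level correlators in $AdS_5\times S_5$ supergravity: hidden ten-dimensional conformal symmetry*, arXiv:1809.09173.

[6] L. F. Alday, S. Caron-Huot, *Gravitational S-matrix from CFT dispersion relations*, arXiv:1711.02031.

[7] L. F. Alday, *On genus-one string amplitudes on $AdS_5\times S^5$*, arXiv:1812.11783.

[8] F. Aprile, P. Vieira, *Large $p$ explorations. From SUGRA to big STRINGS in Mellin space*, arXiv:2007.09176.

[9] Z. Huang, E. Y. Yuan, *Graviton scattering in $AdS_5\times S^5$ at two loops*, arXiv:2112.15174.

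[10] J. M. Drummond, H. Paul, *Two-loop supergravity on $AdS_5\times S^5$ from CFT*, arXiv:2204.01829.

[11] A. Bissi, G. Fardelli, M. R. Khansari, *Bubbles in AdS*, arXiv:2509.13036.

[12] M. R. Khansari, *Higher-trace operators and cut diagrammatics in the conformal block expansion*, arXiv:2606.18929.

[13] C. A. Agón, P. Bueno, H. Casini, *Is the EMI model a QFT? An inquiry on the space of allowed entropy functions*, arXiv:2105.11464.

[14] *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[16] Z. Bern, L. Dixon, D. C. Dunbar, M. Perelstein, J. S. Rozowsky, *On the relationship between Yang–Mills theory and gravity and its implication for ultraviolet divergences*, arXiv:hep-th/9802162.

[17] J. M. Borwein, D. M. Bradley, D. J. Broadhurst, P. Lisoněk, *Special values of multiple polylogarithms*, arXiv:math/9910045.
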